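\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sZ}{{\mathcal Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\length}{length}

\title[Fibered Calabi-Yau manifolds]{Isotriviality of fibered Calabi-Yau manifolds with hyperbolic relative automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
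\subjclass[2020]{14J32, 14J50, 14D06, 37F80}

\begin{document}

\begin{abstract}
We prove that a fibration of a Calabi-Yau manifold of any dimension is isotrivial if some automorphism acts hyperbolically on its fibers. The manifold is then a minimal model of a finite quotient of a product. For K3 and hyperk\"ahler fibers, hyperbolic just means of positive entropy. More generally, if the canonical class is semi-ample, the variation of the fibration is at most the Kodaira dimension of the total space. We also settle two questions of Oguiso on fibered Calabi-Yau threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Automorphisms of positive entropy of K3 surfaces and hyperk\"ahler manifolds often vary in moduli. When such a family is completed to a projective variety, the automorphisms fit together into a birational map, which need not be regular along the degenerate fibers. Oguiso \cite{Og24} found that on a Calabi-Yau threefold regularity is very restrictive: an abelian or elliptic fibration preserved by an automorphism of positive entropy is isotrivial. He asked whether this is also true of K3 fibrations \cite[Question 1.8]{Og24}. His proof for abelian fibrations uses the vanishing of $c_2$ on the fibers and a classification special to dimension three \cite{OS01}.

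The purpose of this paper is to prove isotriviality in all dimensions, for the base as well as for the fibers, by a different method based on periodic points.

\medskip

We work over $\C$. A \emph{fibration} is a surjective morphism $f:X\to B$ of normal projective varieties with connected fibers and $0<\dim B<\dim X$. It is \emph{isotrivial} if its general fibers are mutually isomorphic. We write $\Aut(f)$ for the group of automorphisms of $X$ which descend to $B$, and $\Aut(X/B)$ for the subgroup acting trivially on $B$. A \emph{Calabi-Yau manifold} is a smooth projective variety with $K_X\equiv 0$. When we speak of a \emph{Calabi-Yau threefold} we also require it to be simply connected, as in \cite{Og24}.

For an automorphism $g$ of a smooth projective variety $V$ and an ample class $H$, put
$$H_k:=(g^k)^*H,\qquad \deg_j(g^k):=H_k^j\cdot H^{\dim V-j},\qquad d_j(g):=\lim_{k\to\infty}\deg_j(g^k)^{1/k}.$$
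The topological entropy of $g$ is $\max_j\log d_j(g)$ by Gromov and Yomdin. It is positive exactly when $d_1(g)>1$.

\begin{definition}\label{def1}
We call $g$ \emph{hyperbolic} if there is $p$ such that $d_p(g)>d_j(g)$ for all $j\ne p$, and $\deg_p(g^k)=O(d_p(g)^k)$.
\end{definition}

Every automorphism with simple action on cohomology, in the sense of Dinh and Sibony, is hyperbolic. So is every automorphism of positive entropy of a projective surface or a projective hyperk\"ahler manifold (Lemma \ref{lem21}).

\begin{example}\label{ex1}
Let $S$ be a projective K3 surface with a non-symplectic involution which has fixed points and commutes with an automorphism $g_S$ of positive entropy (see \cite[Example 2.11]{Og24}). Let $B'\to\P^b$ be a double cover branched along a smooth hypersurface of degree $2b+2$. Blowing up the singular locus of $(S\times B')/(\Z/2)$, we get a Calabi-Yau manifold $X$ with a K3 fibration $X\to\P^b$. The map $g_S\times{\rm id}$ induces an element of $\Aut(X/\P^b)$.
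\end{example}

Our main theorem says that every example comes from a product in this way.

\begin{theorem}\label{mainthm1}
Let $f:X\to B$ be a fibration of a Calabi-Yau manifold, with general fiber $F$. Suppose that $g\in\Aut(X/B)$ restricts to a hyperbolic automorphism $g_F$ of $F$. Then:
\begin{enumerate}
\item $f$ is isotrivial.
\item There are a finite Galois cover $B'\to B$ with group $G$, and a faithful action of $G$ on $F$ commuting with $g_F$, such that over a dense open subset of $B$
$$(X,g)\simeq\big((F\times B')/G,\ g_F\times{\rm id}_{B'}\big).$$
Both $B'$ and $(F\times B')/G$ have canonical singularities and torsion canonical class.
\end{enumerate}
In particular, this holds whenever $F$ is a K3 surface or a hyperk\"ahler manifold and $\Aut(X/B)$ has an element of positive entropy.
\end{theorem}

Nothing is assumed about the singular fibers. Theorem \ref{mainthm1} leads to a bound for the number of moduli of the fibers, that is, for Viehweg's variation $\Var(f)$.

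\begin{theorem}\label{mainthm2}
Let $f:X\to B$ be a fibration of a smooth projective variety with $K_X$ semi-ample. If some element of $\Aut(X/B)$ is hyperbolic on the general fiber, then $\Var(f)\le\kappa(X)$.
\end{theorem}

Kawamata \cite{Ka85} proved this inequality without any automorphism when $\kappa(B)\ge0$. Here $B$ is arbitrary, and over a rational base the inequality is false in general. In dimension three we obtain a positive answer to Oguiso's question.

\begin{theorem}\label{mainthm3}
Let $f:X\to\P^1$ be a K3 fibered Calabi-Yau threefold such that $\Aut(f)$ has an element of positive entropy. Then $f$ is isotrivial and is birationally isomorphic to $(S\times E)/G\to E/G$, where $S$ is a K3 surface, $E$ is an elliptic curve and the finite group $G$ acts faithfully on both. Moreover, $X$ has an elliptic fibration of Type $II_0$.
\end{theorem}

Type $II_0$ is recalled in Subsection \ref{sub23}. Together with \cite[Theorems 1.2 and 1.5]{Og24}, this shows that \emph{every} fibration of a Calabi-Yau threefold preserved by an automorphism of positive entropy is isotrivial. The next examples show why the hypotheses are needed.

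\begin{example}\label{ex2}
\begin{enumerate}
\item Let $X\subset(\P^1)^4$ be a general hypersurface of multidegree $(2,2,2,2)$. The last projection is a non-isotrivial K3 fibration. The product of the three birational involutions over it (see \cite{CO15}) has positive entropy on the general fiber. Thus it is not enough that $g$ be birational.
\item A general Schoen threefold \cite{Sc88} has a non-isotrivial abelian fibration with biregular translations of infinite order. Thus it is not enough that $g$ have infinite order.
\item Let $X\to B$ be the universal abelian surface over a compact Shimura curve with level structure. A hyperbolic unit of the quaternion order gives an element of $\Aut(X/B)$ of positive entropy. Here $K_X$ is semi-ample and $\Var(f)=\kappa(X)=1$, so Theorem \ref{mainthm2} is sharp.
\end{enumerate}
\end{example}

The other question in \cite{Og24} concerns abelian fibrations. Let $\omega$ be a primitive cube root of unity, $E_\omega=\C/\Z[\omega]$, and $X_3$ the blow-up of $E_\omega^3/\langle\omega\rangle$ at its $27$ singular points. The third coordinate gives an abelian fibration $\varphi_3:X_3\to\P^1$. Oguiso asked whether $\Aut(f)$ is virtually abelian for every abelian fibration $f$ of a Calabi-Yau threefold not isomorphic to $\varphi_3$ \cite[Question 1.4]{Og24}. The answer is no, but it is yes up to birational equivalence.

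\begin{theorem}\label{mainthm4}
\begin{enumerate}
\item Let $f:X\to\P^1$ be an abelian fibered Calabi-Yau threefold which is not birationally isomorphic to $\varphi_3$. Then a subgroup of finite index in $\Aut(f)$ acts by translations on the general fiber. In particular, $\Aut(f)$ is virtually abelian.
\item There is an abelian fibered Calabi-Yau threefold $f':X'\to\P^1$, obtained from $\varphi_3$ by one flop and not isomorphic to it, such that $\Aut(f')$ is not virtually abelian.
\end{enumerate}
\end{theorem}

Here is the idea of the proof of Theorem \ref{mainthm1}. A saddle periodic point of $g_F$ lies on a component $Z$ of the fixed locus of an iterate of $g$. As $Z$ is compact, the multipliers are constant along it. This makes $Z$ smooth and shows that $-K_Z$ dominates the Hodge bundle of $f$, up to an error coming from the singular points of the fibers. A count shows that the error is negligible for most $Z$. If $f$ were not isotrivial, bend-and-break would give a Zariski dense set of rational curves of bounded degree on $X$, which is impossible.

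Constancy of multipliers as a source of rigidity goes back to McMullen \cite{Mc87}; see \cite{CD26} for H\'enon maps. We count periodic points by the theory of Sarig \cite{Sa13} and Ben Ovadia \cite{BO18}. We bound their degrees by an inequality of Xie \cite{Xi24}, much as heights of periodic points are bounded in \cite{MS26}. Regularity of fiberwise automorphisms of degenerating abelian varieties is studied in \cite{FK23}, and isotriviality of complete smooth families of K3 surfaces in \cite{BKPS98}. The proof of Theorem \ref{mainthm4} adapts the $c_2$-contraction method of \cite{Og24} to unipotent automorphisms.

Our method does not apply when the largest dynamical degree of $g_F$ is attained twice, and we leave the following open.

\begin{question}
Does Theorem \ref{mainthm1} (1) hold if $g_F$ is only assumed to be primitive and of positive entropy?
\end{question}

Theorem \ref{mainthm1} is proved in Section \ref{sect3}, Theorems \ref{mainthm2} and \ref{mainthm3} in Section \ref{sect4}, and Theorem \ref{mainthm4} in Section \ref{sect5}.

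\section{Preliminaries}\label{sect2}

\subsection{Dynamical degrees and periodic points.}\label{sub21}
\hfill

Let $V\to T$ be a fibration with $V$ smooth and general fiber $F$, and let $g\in\Aut(V/T)$. The product formula of Dinh and Nguy\^en \cite{DN11} reads
\begin{equation}\label{product}
d_j(g)=\max_{0\le i\le\dim T}d_{j-i}(g|_F),
\end{equation}
where terms with $j-i\notin[0,\dim F]$ are omitted.

\begin{lemma}\label{lem21}
An automorphism $g$ of positive entropy of a smooth projective surface, or of a projective hyperk\"ahler manifold, is hyperbolic.
\end{lemma}

\begin{proof}
Let $2m$ be the dimension and $\alpha=d_1(g)$. Then $d_j(g)=\alpha^{\min(j,2m-j)}$, trivially for surfaces and by \cite{Og09} for hyperk\"ahler manifolds. By the Perron-Frobenius theorem there are non-zero nef classes $D_\pm$ with $g^*D_\pm=\alpha^{\pm1}D_\pm$. They are not proportional, so $D=D_++D_-$ has positive square for the intersection form, respectively the Beauville-Bogomolov form. Hence $D$ is nef and big, and we may scale it so that $D-H$ is big. Then
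$$\deg_m(g^k)\le(\alpha^kD_++\alpha^{-k}D_-)^m\cdot D^m=O(\alpha^{mk}).\qedhere$$
\end{proof}

\begin{theorem}\label{thm22}
Let $g$ be a hyperbolic automorphism of a smooth projective variety $F$ of positive dimension, and $\lambda=d_p(g)$ its largest dynamical degree.
\begin{enumerate}
\item There are $c_1>0$ and $k_0\ge1$ such that, for all large multiples $k$ of $k_0$, the map $g^k$ has at least $c_1\lambda^k$ fixed points at which its differential has no eigenvalue of modulus one.
\item The class $H_m+H_{-m}-3H$ is big for all large $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The entropy of $g$ is $\log\lambda$, and there is an ergodic measure of maximal entropy \cite{Ne89}. By De Th\'elin \cite{DT08}, an ergodic measure whose entropy exceeds $\log d_{p-1}(g)$ and $\log d_{p+1}(g)$ has $p$ positive and $\dim F-p$ negative Lyapunov exponents. By Ben Ovadia \cite{BO18} (see also \cite{Bu20}), a smooth diffeomorphism of a compact manifold with a hyperbolic measure of maximal entropy $h$ has at least $c_1e^{kh}$ hyperbolic points of period $k$, for all large multiples $k$ of some $k_0$. (For simple actions, see also \cite{LZ26}.)

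(2) Put $\mu_j=d_j(g)/d_{j-1}(g)$, so that $\mu_p>1>\mu_{p+1}$. By \cite[Theorem 3.7]{Xi24}, for $\epsilon\in(0,1)$ and large $m$ the class
$H_{2m}+\mu_p^m\mu_{p+1}^mH-\epsilon^m\mu_p^mH_m$
is big. So $(\epsilon\mu_p)^{-m}H_m+(\mu_{p+1}/\epsilon)^mH_{-m}-H$ is big. If $\epsilon$ is close to $1$, the first two coefficients tend to $0$.
\end{proof}

\subsection{Canonical classes and rational curves.}\label{sub22}
\hfill

The next statement is a standard consequence of the positivity of direct images.

\begin{proposition}\label{prop23}
Let $h:Y\to\Gamma$ be a fibration of a smooth projective variety over a curve, whose general fiber is a Calabi-Yau manifold. Put $R=\sum(m_D-1)D$, where $D$ runs over the components of the fibers and $m_D$ is the multiplicity of $D$. Then there is $c_0\ge0$, with $c_0>0$ if $h$ is not isotrivial, such that
$$(K_{Y/\Gamma}-R)\cdot C\ge c_0\deg(C\to\Gamma)$$
for every irreducible curve $C\subset Y$ dominating $\Gamma$.
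\end{proposition}

\begin{proof}
Choose a finite cover $\tau:\Gamma_1\to\Gamma$ whose ramification indices over $h(D)$ are multiples of $m_D$ for all $D$. Let $Y_1$ be the normalization of $Y\times_\Gamma\Gamma_1$, with projections $\nu:Y_1\to Y$ and $h_1:Y_1\to\Gamma_1$.

Near a general point of $D$ there are coordinates $(x,y_1,\dots,y_d)$ with $h=x^{m_D}$. There $K_{Y/\Gamma}-R$ is generated by the relative form $dy_1\wedge\dots\wedge dy_d$. Above this point $h_1$ is smooth, and the same form generates $K_{Y_1/\Gamma_1}$. Hence $K_{Y_1/\Gamma_1}=\nu^*(K_{Y/\Gamma}-R)$.

Let $h_2:Y_2\to\Gamma_1$ be obtained by resolving $Y_1$. For suitable $r>0$ the sheaf $P=h_{2*}\omega_{Y_2/\Gamma_1}^{\otimes r}$ is a line bundle of non-negative degree, and by \cite[Theorem 1.1]{Ka85} its degree is positive unless the general fibers are mutually birational. In the latter case $h$ is isotrivial. Indeed, a Calabi-Yau manifold has only countably many birational Calabi-Yau models, each with countably many ample classes. So uncountably many fibers, and therefore all general ones, are isomorphic as numerically polarized varieties.

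The evaluation map $h_2^*P\to\omega^{\otimes r}_{Y_2/\Gamma_1}$ has no zero on the general fiber. Pushing its divisor down to $Y_1$, we see that $r\nu^*(K_{Y/\Gamma}-R)-h_1^*P$ is linearly equivalent to an effective divisor contained in fibers. Thus $c_0=\deg P/(r\deg\tau)$ works.
\end{proof}

\begin{theorem}[Miyaoka-Mori \cite{MM86}]\label{thm24}
Let $Z$ be a smooth projective variety, $H$ an ample class, and $C\subset Z$ an irreducible curve with $K_Z\cdot C<0$. Then every point of $C$ lies on a rational curve in $Z$ of $H$-degree at most $2\dim Z\cdot(H\cdot C)/(-K_Z\cdot C)$.
\end{theorem}

We also use the refined B\'ezout theorem \cite[Theorem 12.2]{Fu98} in the following form. Let $M$ be very ample on a projective variety $V$, and take $s$ members of $|M|$. Let $\Sigma$ be the sum of the components of codimension $s$ of their intersection, counted with intersection multiplicities. Then $M^s\cdot V-\Sigma$ is represented by a non-negative cycle.

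\subsection{$c_2$-contractions on a Calabi-Yau threefold.}\label{sub23}
\hfill

This subsection is needed only for Theorems \ref{mainthm3} and \ref{mainthm4}. Let $X$ be a Calabi-Yau threefold. Then $c_2(X)$ is non-negative on the nef cone by Miyaoka's theorem. By log abundance in dimension three \cite{KMM94}, \cite{Sh96}, an effective nef $\R$-divisor $D$ is the pull-back of an ample class by a contraction $\psi:X\to W$. If $c_2(X)\cdot D=0$, then $c_2(X)$ vanishes on $\psi^*N^1(W)$, and $\psi$ is called a \emph{$c_2$-contraction}. A $c_2$-contraction onto a surface is called an elliptic fibration \emph{of Type $II_0$}.

\begin{theorem}[{\cite[Theorem 3.4]{OS01}}]\label{thm25}
Let $\psi:X\to W$ be of Type $II_0$. Then there are a K3 or abelian surface $S$, an elliptic curve $E$, a finite group $G$ acting faithfully on both and preserving the $3$-form of $S\times E$, and a birational morphism $S/G\to W$, such that $X$ is birational to $(S\times E)/G$ over $W$.
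\end{theorem}

\section{Proof of Theorem \ref{mainthm1}.}\label{sect3}

Let $f:X\to B$ and $g$ be as in Theorem \ref{mainthm1}. Put $b=\dim B$ and $d=\dim X-b$, and let $\lambda=d_p(g_F)$ be the largest dynamical degree on the general fiber. Fix very ample classes $H$ on $X$ and $A$ on $B$. Let $B^\circ$ be a smooth dense open subset of $B$ over which $f$ is smooth.

Let $\sL\subset\Omega_X^b$ be the saturated subsheaf of rank one which equals $f^*K_B$ over $B^\circ$. It is a line bundle. The inclusion is a section $\sigma$ of $\Omega_X^b\otimes\sL^{-1}$. Its zero scheme $\Xi$ is $g$-invariant, has codimension at least two, and does not meet $f^{-1}(B^\circ)$.

For $k\ge1$, call a fixed point $x\in f^{-1}(B^\circ)$ of $g^k$ \emph{non-degenerate} if $1$ is not an eigenvalue of $Dg^k$ on the tangent space of the fiber at $x$. Let $\sZ_k$ be the set of connected components of the fixed scheme of $g^k$ which contain such a point. It is a finite set, and $g$ permutes it.

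\begin{lemma}\label{lem31}
Every $Z\in\sZ_k$ is a smooth projective variety of dimension $b$. It is finite \'etale over $B^\circ$, say of degree $e_Z$, and all its points over $B^\circ$ are non-degenerate. The scheme $\Xi\cap Z$ is an effective divisor on $Z$, and
\begin{equation}\label{adjunction}
K_Z\sim\sL|_Z+(\Xi\cap Z).
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of the characteristic polynomial of $Dg^k$ on $T_zX$ are regular functions of $z\in Z_{\rm red}$. Since $Z$ is connected and projective, they are constant. At a non-degenerate point the eigenvalue $1$ has algebraic multiplicity $b$, so this is true at all points of $Z$. In particular, every Zariski tangent space $T_zZ=\ker(Dg^k-1)$ has dimension at most $b$.

Near a non-degenerate point, $Z$ is a local section of $f$ by the implicit function theorem. So $Z$ has an irreducible component of dimension $b$ dominating $B$. The scheme $Z$ is then regular at all points of this component, and by connectedness it is equal to it.

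It follows that $T_X|_Z=T_Z\oplus N$, where $N$ is the image of $Dg^k-1$, a subbundle of rank $d$. From $f\circ g^k=f$ we get $N=\ker Df$ over $B^\circ$. This proves the assertions over $B^\circ$. It also shows that $\sigma|_Z$ takes values in the direct summand $\Omega_Z^b\otimes\sL^{-1}$, first over $B^\circ$ and then everywhere. Thus $\sigma|_Z$ is a non-zero section of $K_Z-\sL|_Z$ with zero scheme $\Xi\cap Z$.
\end{proof}

Let $\Gamma\subset B$ be the intersection of $b-1$ very general members of $|A|$, with $\Gamma=B$ if $b=1$, and put $Y=f^{-1}(\Gamma)$. By Bertini's theorems we have the following.
\begin{itemize}
\item $\Gamma$ is a smooth curve in the smooth locus of $B$, and $Y$ is a smooth $g$-invariant variety of dimension $d+1$.
\item $\Xi\cap Y$ has codimension at least two in $Y$ and lies in finitely many fibers.
\item For each of the countably many $Z\in\bigcup_k\sZ_k$, the scheme $C_Z:=Z\cap Y$ is a smooth irreducible curve of degree $e_Z$ over $\Gamma$.
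\item If $f$ is not isotrivial, neither is $Y\to\Gamma$. Indeed, the Kodaira-Spencer map is then non-zero on a general tangent vector of $B^\circ$.
\end{itemize}

Near $Y$, the bundle $\sL$ is $f^*K_B$ plus the ramification divisor of $f$. By adjunction and $K_X\equiv0$, we get $-\sL|_Y\equiv K_{Y/\Gamma}-R$ in the notation of Proposition \ref{prop23}. Put $\ell_Z=\length(\Xi\cap C_Z)$. Then \eqref{adjunction} and Proposition \ref{prop23} give
\begin{equation}\label{key}
-K_Z\cdot C_Z\ge c_0e_Z-\ell_Z,
\end{equation}
where $c_0\ge0$ does not depend on $Z$ or $k$, and $c_0>0$ if $f$ is not isotrivial.

Let $U_t\subset X$ be the closure of the union of the rational curves of $H$-degree at most $t$. As $X$ is not uniruled, $U_t\ne X$. From now on $F$ is a very general fiber of $Y\to\Gamma$, so $F\not\subset U_t$ for all $t$. Let $P_k\subset F$ be the set of non-degenerate fixed points of $g^k$. It is $g$-invariant. By B\'ezout's theorem, Definition \ref{def1} and Theorem \ref{thm22} (1), for large multiples $k$ of $k_0$ we have
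\begin{equation}\label{count}
c_1\lambda^k\le|P_k|=\sum_{Z\in\sZ_k}e_Z\le(H+H_k)^d\cdot F=O(\lambda^k).
\end{equation}
Here and below we apply B\'ezout's theorem to the linear system $\mathfrak d_k\subset|H+H_k|$ spanned by the sections $s\otimes(g^k)^*s'-s'\otimes(g^k)^*s$, with $s,s'\in H^0(X,H)$. Its base locus is the fixed locus of $g^k$. In particular, its base locus on $Y$ coincides with $C_Z$ near $C_Z$.

We first show that the error term in \eqref{key} is negligible on average.

\begin{lemma}\label{lem32}
Let $W\subset Y$ be an irreducible $g$-periodic subvariety of codimension $c\ge2$ which lies in a fiber. Then $\sum_{Z\in\sZ_k}\length(W\cap C_Z)=o(\lambda^k)$. Consequently
$$\sum_{Z\in\sZ_k}\ell_Z=o(\lambda^k).$$
\end{lemma}

\begin{proof}
Put $w=\dim W$. The curves $C_Z$ with $Z\in\sZ_k$ are pairwise disjoint, so the case $w=0$ is clear. Suppose $w>0$, and take $w$ general members of $\mathfrak d_k$. Each point $x\in W\cap C_Z$ is an isolated point of their intersection with $W$. Their local equations define a finite germ
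$$y=(y_1,\dots,y_w):(W,x)\to(\C^w,0),$$
whose degree $i_x$ is the intersection multiplicity at $x$.

Let $u$ be a local function on $Y$ which restricts to a uniformizer of $C_Z$ at $x$. The characteristic polynomial of $u|_W$ with respect to $y$ gives a relation
$$u^{i_x}+a_1(y)u^{i_x-1}+\dots+a_{i_x}(y)=0\quad\text{on }(W,x),\qquad a_j(0)=0.$$
The $y_j$ vanish on $C_Z$, so $u^{i_x}$ vanishes on the scheme $W\cap C_Z$. Hence this scheme has length at most $i_x$ at $x$. By B\'ezout's theorem,
$$\sum_{Z\in\sZ_k}\length(W\cap C_Z)\le(H+H_k)^w\cdot W=\sum_{j=0}^w\binom wj H_k^j\cdot H^{w-j}\cdot W.$$

There is $a>0$ such that each of the finitely many varieties $g^k(W)$ is a component of a complete intersection of $c$ members of $|aH|$ in $Y$. So $W$ is a component of such a complete intersection both for $|aH|$ and for $|aH_k|$. Therefore
$$H_k^j\cdot H^{w-j}\cdot W\le a^c\min\{\deg_j(g^k|_Y),\ \deg_{j+c}(g^k|_Y)\}.$$
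By \eqref{product}, we have $d_i(g|_Y)<\lambda$ unless $i\in\{p,p+1\}$. Since $c\ge2$, the minimum is $o(\lambda^k)$.

Finally, the components $W_1,\dots,W_s$ of $(\Xi\cap Y)_{\rm red}$ are $g$-periodic, and the ideal of $\Xi\cap Y$ contains some power $(I_{W_1}\cdots I_{W_s})^q$. Hence $\ell_Z\le q\sum_i\length(W_i\cap C_Z)$.
\end{proof}

\begin{lemma}\label{lem33}
If $W\subsetneq F$ is Zariski closed, then $|P_k\cap W|=o(\lambda^k)$.
\end{lemma}

\begin{proof}
Suppose not, and let $W$ be a minimal counterexample. It is irreducible. Choose $\theta>0$ and a sequence of integers $k$ with $|P_k\cap W|\ge\theta\lambda^k$. Each translate $g^i(W)$ contains the same number of points of $P_k$. By minimality, two distinct translates share only $o(\lambda^k)$ of them. Since $|P_k|=O(\lambda^k)$, there are only finitely many translates. So $W$ is periodic and has codimension at least two in $Y$, contrary to Lemma \ref{lem32}.
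\end{proof}

Next we bound the degrees of the curves $C_Z$. By Theorem \ref{thm22} (2), there is $m\ge1$ such that $H_m+H_{-m}-3H$ is big on $F$. As $F$ is very general,
\begin{equation}\label{big}
H_m+H_{-m}-3H+aF\quad\text{is big on }Y
\end{equation}
for some $a>0$. In the rest of this section, $k$ is a large multiple of $2mk_0$.

\begin{lemma}\label{lem34}
There is $c_2>0$, independent of $k$, such that $\sum_{Z\in\sZ_k}H\cdot C_Z\le c_2\lambda^k$.
\end{lemma}

\begin{proof}
Consider the curve class $\gamma=(H+H_k)^d$ on $Y$. Every $C_Z$ is a component of the intersection of $Y$ with $d$ general members of $\mathfrak d_k$. The cycle $\sum C_Z$ is $g$-invariant. So B\'ezout's theorem gives
$$H\cdot\sum C_Z=H_{k/2}\cdot\sum C_Z\le H_{k/2}\cdot\gamma.$$

Put $s=k/2m$ and $u_i=H_{im}\cdot\gamma-aF\cdot\gamma$. Pull back \eqref{big} by $g^{im}$ and intersect with $\gamma$, which is a product of ample classes. We get
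$$3u_i\le u_{i-1}+u_{i+1}\qquad(i\in\Z).$$
If $u_s>0$, then one of its two neighbors is at least $\frac32u_s$, and the sequence keeps growing by a factor of at least $\frac32$ in that direction. Hence in every case
$$u_s\le(2/3)^s\max\{H\cdot\gamma,\ H_k\cdot\gamma\}.$$
By \eqref{product}, the maximum is $O((\lambda+\epsilon)^k)$ for every $\epsilon>0$, so the right side is $o(\lambda^k)$. Since $F\cdot\gamma=O(\lambda^k)$, we conclude that $H_{k/2}\cdot\gamma=u_s+aF\cdot\gamma=O(\lambda^k)$.
\end{proof}

\begin{lemma}\label{lem35}
$f$ is isotrivial.
\end{lemma}

\begin{proof}
Suppose not, so that $c_0>0$ in \eqref{key}. Call $Z\in\sZ_k$ \emph{good} if
$$H\cdot C_Z\le\frac{4c_2}{c_1}e_Z\qquad\text{and}\qquad\ell_Z\le\frac{c_0}2e_Z.$$
By Lemma \ref{lem34}, the sum of the $e_Z$ over those $Z$ which fail the first condition is at most $c_1\lambda^k/4$. By Lemma \ref{lem32}, the corresponding sum for the second condition is $o(\lambda^k)$. Thus, by \eqref{count}, at least $c_1\lambda^k/2$ points of $P_k$ lie on good components.

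If $Z$ is good, then $-K_Z\cdot C_Z\ge c_0e_Z/2$ by \eqref{key}. Theorem \ref{thm24}, applied to the smooth variety $Z$, shows that $C_Z\subset U_t$ for
$$t=\frac{16\,b\,c_2}{c_0c_1}.$$
This number does not depend on $k$. So the proper closed subset $U_t\cap F$ of $F$ contains at least $c_1\lambda^k/2$ points of $P_k$. This contradicts Lemma \ref{lem33}.
\end{proof}

It remains to prove assertion (2).

\begin{lemma}\label{lem36}
After shrinking $B^\circ$, there are a connected finite \'etale Galois cover $B'^\circ\to B^\circ$ with group $G$, and a faithful action of $G$ on $F$ commuting with $g_F$, such that $(f^{-1}(B^\circ),g)\simeq((F\times B'^\circ)/G,\ g_F\times{\rm id})$ over $B^\circ$.
\end{lemma}

\begin{proof}
As $F$ is a Calabi-Yau manifold, $T=\Aut^0(F)$ is an abelian variety, and a non-zero vector field on $F$ has no zeros. A $g_F$-invariant vector field vanishes on $P_k$, so it is zero. Hence the centralizer of $g_F$ in $T$ is finite, and the endomorphism $\tau\mapsto\tau g_F\tau^{-1}g_F^{-1}$ of $T$ is surjective. So every element of the coset $Tg_F$ is conjugate to $g_F$ under $T$.

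By Lemma \ref{lem35} and the Fischer-Grauert theorem, we may assume that $f$ is analytically locally trivial over $B^\circ$. In a local trivialization the restriction of $g$ to the fibers stays in one coset of $T$, and $T$ preserves the numerical class $[H]$. Thus all the triples $(X_y,[H],g|_{X_y})$ with $y\in B^\circ$ are isomorphic to $(F,[H],g_F)$.

The automorphism group of this triple is finite, since $T$ has finite index in $\Aut(F,[H])$. The isomorphisms of triples form a scheme of finite type over $B^\circ$. After shrinking $B^\circ$, it is a torsor under this finite group. Take for $B'^\circ$ one of its connected components, and for $G$ the stabilizer of that component.
\end{proof}

Let $B'$ be the normalization of $B$ in the function field of $B'^\circ$, and $A'$ the pull-back of $A$ to $B'$.

\begin{lemma}\label{lem37}
$B'$ and $(F\times B')/G$ have canonical singularities and torsion canonical class.
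\end{lemma}

\begin{proof}
The component $Z\in\sZ_k$ through $x\in P_k$ is the closure of the image of $\{x\}\times B'^\circ$. In particular $e_Z\le|G|$. By \eqref{count} and Lemmas \ref{lem32} and \ref{lem33}, we can choose $x$ with trivial stabilizer in $G$ and with $\ell_Z=0$. Then $Z\to B$ factors through a birational morphism $Z\to B'$, and \eqref{key} gives
$$K_{B'}\cdot A'^{\,b-1}=K_Z\cdot C_Z\le0.$$

Choose $r>0$ and a nowhere vanishing section $\eta$ of $rK_X$. Let $B''\to B'$ be a resolution. The pull-back of $\eta$ to $F\times B''$ is regular, so it has the form $\eta_F\boxtimes\eta'$ with $\eta'\in H^0(B'',rK_{B''})$ and $\eta_F$ nowhere zero. The divisor of $\eta'$ on $B'$ is effective of degree at most $0$, hence zero. So $rK_{B'}\sim0$, and $B'$ is canonical because $\eta'$ is regular on $B''$.

Since $G$ acts faithfully on both factors, it acts freely in codimension one on $F\times B'$. Thus $\eta$ trivializes $rK$ on the quotient. It is regular on every resolution of the quotient, as it is regular on $X$. Hence the quotient is canonical.
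\end{proof}

Theorem \ref{mainthm1} now follows from Lemmas \ref{lem35}, \ref{lem36} and \ref{lem37}.

\section{Proofs of Theorems \ref{mainthm2} and \ref{mainthm3}.}\label{sect4}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Let $g\in\Aut(X/B)$ be hyperbolic on the general fiber $F$. The class $K_F=K_X|_F$ is semi-ample, and an iterate of $g_F$ acts trivially on the base of the Iitaka fibration of $F$ \cite[Theorem 14.10]{Ue75}. If $\kappa(F)>0$, the largest dynamical degree of $g_F$ is therefore attained at least twice, by \eqref{product}. Hence $K_F\equiv0$.

It follows that the Iitaka fibration $X\to I$ contracts the general fiber of $f$. So it factors through a rational map $B\dashrightarrow I$, and $g$ preserves its fibers. A general fiber $X_t$ of $X\to I$ is a Calabi-Yau manifold, swept out by fibers of $f$. Either it is a single fiber of $f$, or Theorem \ref{mainthm1} applies to the Stein factorization of $f|_{X_t}$. In both cases $f$ is isotrivial along the general fiber of $B\dashrightarrow I$. Thus $\Var(f)\le\dim I=\kappa(X)$.
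\end{proof}

By Viehweg and Zuo \cite{VZ01}, a fibration $f:X\to\P^1$ of a Calabi-Yau threefold has at least three singular fibers. As in \cite[Lemma 3.1]{Og24}, this gives
\begin{equation}\label{index}
[\Aut(f):\Aut(X/\P^1)]<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm3}]
By \eqref{index}, there is $g\in\Aut(X/\P^1)$ of positive entropy. Let $S$ be a general fiber. By \eqref{product},
$$d_1(g^{\pm1})=d_2(g^{\pm1})=d_1(g_S)=:\lambda>1.$$
So Theorem \ref{mainthm1} applies by Lemma \ref{lem21}. The curve $B'$ has torsion canonical class, so it is an elliptic curve $E$. This proves the first assertion.

Choose non-zero nef classes $D_\pm$ on $X$ and $Q_\pm$ on $S/G$ on which $g^*$ acts by $\lambda^{\pm1}$. The class $Q_++Q_-$ is big by the Hodge index theorem. Let $\mu:\tilde X\to X$ and $q:\tilde X\to S/G$ give a $g$-equivariant resolution of $X\dashrightarrow S/G$.

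The class $\mu^*D_+\cdot q^*Q_+$ is multiplied by $\lambda^2>d_2(g)$ under $g^*$, so it is zero. By the Hodge index theorem on a hyperplane section and the Lefschetz theorem, $\mu^*D_+$ and $q^*Q_+$ are proportional. The same holds for $D_-$ and $Q_-$. After scaling, $D=D_++D_-$ satisfies $\mu^*D=q^*(Q_++Q_-)$.

Thus $D$ is nef of numerical dimension two and is represented by an effective $\R$-divisor. Since $c_2(X)$ is $g$-invariant, $c_2(X)\cdot D_\pm=0$. By Subsection \ref{sub23}, the class $D$ defines an elliptic fibration of Type $II_0$.
\end{proof}

\section{Proof of Theorem \ref{mainthm4}.}\label{sect5}

Let $f:X\to\P^1$ be an abelian fibered Calabi-Yau threefold with general fiber $F$. The kernel of the action of $\Aut(X/\P^1)$ on $H_1(F,\Z)$ acts on $F$ by translations. By \eqref{index}, assertion (1) will follow if we show that $f$ is birationally isomorphic to $\varphi_3$ whenever this action has infinite image.

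An infinite subgroup of ${\rm GL}_4(\Z)$ has an element of infinite order. So let $g\in\Aut(X/\P^1)$ act on $H_1(F,\Z)$ with infinite order. If $g$ has positive entropy, then $f\simeq\varphi_3$ by \cite[Theorem 1.2]{Og24}. Otherwise, by Kronecker's theorem, we may pass to an iterate and assume that $g$ is unipotent on $H_1(F,\Z)$ and on $N^1(X)$.

The linear part of $g_F$ is then $1+n$ with $n\ne0$ and $n^2=0$. Let $F_1$ be the image of $n$. It is an elliptic curve, and it is also the identity component of $\ker n$.

\begin{lemma}\label{lem51}
$f$ factors through an elliptic fibration $\psi:X\to W$ of Type $II_0$ whose fibers in $F$ are the translates of $F_1$.
\end{lemma}

\begin{proof}
Put $N=\log g^*$ on $N^1(X)_\Q$ and $L=N^2H$, with $H$ ample. Then $c_2(X)\cdot L=0$, because $c_2(X)$ is $g$-invariant. Also $L|_F\equiv2n^*(H|_F)$ is a positive multiple of the class of $F_1$, and $N^jH|_F\equiv0$ for $j\ge3$.

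Let $j\ge2$ be maximal such that $N^jH$ is not numerically trivial over $\P^1$. From $H_k=\sum_ik^iN^iH/i!$ we see that $N^jH$ is $f$-nef. If $j\ge3$, then $N^jH\cdot H\cdot F=0$. So $N^jH\cdot H$ has degree zero on every component of every fiber, and the nef class $N^jH$ is numerically trivial on all these components. This contradicts the choice of $j$. Hence $j=2$, and $L$ is $f$-nef.

The curve $F_1$ is defined over $\C(\P^1)$, so there is an effective $\Q$-divisor $L'$ on $X$ with $L'|_F\equiv L|_F$. By the Clemens-Schmid sequence, which holds over $\Q$ without semistability \cite{KL21}, a class in $H^2$ of a neighborhood of a fiber which vanishes on $F$ is a combination of the components of that fiber. So there is a vertical $\Q$-divisor $V$ such that $L-L'-V$ is numerically trivial over $\P^1$. Adding fibers to $V$, we may assume that $L''=L'+V$ is effective.

Over a dense open subset of $\P^1$, the bundle $T_X$ is an extension of trivial bundles. So $c_2(X)$ is represented by a $1$-cycle contained in fibers. Hence $c_2(X)\cdot F=0$ and $c_2(X)\cdot L''=c_2(X)\cdot L=0$.

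Choose $\epsilon>0$ such that $(X,\epsilon L'')$ is klt. By the cone theorem, every $L''$-negative extremal ray contains a curve $C$ with $\epsilon L''\cdot C\ge-6$. As $L''$ is $f$-nef, $F\cdot C\ge1$. So $L''+aF$ is nef for $a\ge6/\epsilon$. For $a>6/\epsilon$ it defines a $c_2$-contraction through which $f$ factors. On $F$ it contracts exactly the translates of $F_1$.
\end{proof}

\begin{lemma}\label{lem52}
$f$ is birationally isomorphic to $\varphi_3$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm25} to $\psi$, and let $S\to C$ be the Stein factorization of $S\to W\to\P^1$. Its general fiber $S_c$ has genus one, and $C/G=\P^1$. The induced map from $S_c\times E$ to the corresponding fiber $F$ is an isogeny up to translation, and it sends $E$ onto a translate of $F_1$.

Now $n$ is an endomorphism of the local system $H_1(F,\Q)$ on an open subset of $\P^1$. Its kernel and its image are both $H_1(F_1,\Q)$. It therefore induces a $G$-equivariant isomorphism of variations of Hodge structure
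\begin{equation}\label{iso}
H_1(S_c,\Q)\simeq H_1(E,\Q)
\end{equation}
over an open subset of $C$. The right side is constant, so $H^1(S,\Q)\ne0$ by the global invariant cycle theorem. Hence $S$ is an abelian surface and $C$ is an elliptic curve.

Let $\chi$ be the character of $G$ on the Lie algebra of $E$. By \eqref{iso}, $G$ acts through $\chi$ on the direction of $S_c$ as well. It preserves the $3$-form, so it acts through $\chi^{-2}$ on the Lie algebra of $C$.

An element which acts trivially on $C$ is a deck transformation of $S_c\times E\to F$, so it lies in $\ker\chi$. Consequently, no element with a fixed point on $C$ has $\chi=-1$, and $\chi$ has odd order on every such element. These elements generate $G$, because $C/G=\P^1$ is simply connected. So $\chi(G)$ has odd order. It is non-trivial because $C/G$ is rational. Hence $\chi(G)=\langle\omega\rangle$, and all elements of $G$ have scalar linear part on $S\times E$.

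Put $T=(S\times E)/\ker\chi$. Then $X$ is birational to $T/\langle\omega\rangle$, where $\omega$ acts as a scalar for a suitable origin. The period lattice of $T$ is a free $\Z[\omega]$-module of rank three. The fibration corresponds to a saturated submodule of rank two, which is a direct summand. In a suitable basis $T=E_\omega^3$, and the fibration is given by the third coordinate.
\end{proof}

This proves assertion (1). The following lemma proves assertion (2).

\begin{lemma}\label{lem53}
Let $C\subset X_3$ be the strict transform of the image of $E_\omega\times\{0\}\times\{0\}$. Then $C$ has a projective flop $X'$, with an abelian fibration $f':X'\to\P^1$ induced by $\varphi_3$. The group $\Aut(f')$ is not virtually abelian, and $f'$ is not isomorphic to $\varphi_3$.
\end{lemma}

\begin{proof}
Let $\pi:X_3\to E_\omega^2/\langle\omega\rangle$ be induced by the last two coordinates. Its fibers over smooth points are elliptic curves. Its fiber over each of the nine singular points consists of a rational curve and three exceptional planes, each meeting the curve transversally in one point. The curve $C$ is one of these nine curves. Let $\Pi_1,\Pi_2,\Pi_3$ be the planes meeting it.

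For $H$ ample, the class $H-(H\cdot C)\Pi_1$ is zero on $C$ and positive on all other curves contracted by $\pi$. By the relative base point free theorem it defines a contraction of $C$ alone. The flop $X'$ of this contraction is smooth \cite{Ko89}, so it is a Calabi-Yau threefold. Since $\varphi_3$ factors through $\pi$, it induces an abelian fibration $f'$.

The maps
$$(x,y,z)\mapsto(x+ay+bz,\ y+cz,\ z),\qquad a,b,c\in\Z,$$
form a Heisenberg group, which is not virtually abelian. It acts faithfully on $X_3$ over $\P^1$ and preserves $C$ and $\Pi_1$. So it acts on the contraction and on the flop, and it is a subgroup of $\Aut(f')$.

At least $27$ components of fibers of $\varphi_3$ are isomorphic to $\P^2$, namely the exceptional planes. The flop changes only $\Pi_1,\Pi_2,\Pi_3$ and the one component containing $C$. The strict transform of $\Pi_i$ has negative degree on the flopped curve, so it contains that curve. It thus has a birational morphism contracting a curve, and it is not $\P^2$. Hence $f'$ has fewer fiber components isomorphic to $\P^2$ than $\varphi_3$ has.
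\end{proof}

\end{document}
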